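\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Eigenvalue Crowding and the Sample Complexity of Marginally Stable Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
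\maketitle

\begin{abstract}
We determine how long one trajectory of a marginally stable Gaussian linear system must be observed in order to estimate its $d\times d$ transition matrix within $\eps$ in operator norm, with probability $1-\delta$. For strictly stable systems and small $\eps$, the known answer is given by the controllability Gramian. Near the unit circle the Gramian no longer determines it.

We show that, for every Jordan form, least squares succeeds with a number of observations of order
\[
T_*=\inf_{w_0\le w\le1}\left\{\frac{(d+\log(1/\delta))\,w}{\eps^2}+\frac{\cN(w)+\log(d/\delta)}{w}\right\}.
\]
Here $w_0$ is the largest distance from an eigenvalue to the unit circle, and $\cN(w)$ is the largest number of eigenvalues whose arguments lie in an arc of length $w$. A matching lower bound holds for all estimators, even when the Jordan form is known, provided that the spectrum is not concentrated in a small disc. The constants depend only on the largest Jordan block and the conditioning of the Jordan basis. Systems with identical Gramians turn out to have sample complexities ranging from $d+\sqrt{d\log d}/\eps$ to $d/\eps$.
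\end{abstract}

\tableofcontents

\section{Introduction}

Linear systems driven by noise are the basic models of system identification and of multivariate time series analysis. We consider
\begin{equation}\label{eq:model}
X_{t+1}=A_0X_t+W_{t+1},\qquad X_0=0,
\end{equation}
where $A_0\in\R^{d\times d}$ is unknown and the $W_t$ are independent $N(0,I_d)$ vectors. One trajectory $X_1,\dots,X_T$ is observed. The system is \emph{marginally stable} if all eigenvalues of $A_0$ lie in the closed unit disc. This covers random walks, cointegrated systems, undamped oscillators and integrators. In fixed dimension, least squares estimates stable directions at rate $T^{-1/2}$ and unit-root directions at rate $T^{-1}$ or faster; see \citet{CW88} for scalar autoregressions.

The non-asymptotic theory asks for the \emph{sample complexity}: the horizon needed for operator-norm accuracy $\eps$ with probability $1-\delta$. Existing results are expressed through the Gramians $\Gamma_t=\E X_tX_t^\top$. \citet{SMTJR18} bounded the least squares error for all marginally stable systems in terms of $\lambda_{\min}(\Gamma_k)$ and $\log\det(\Gamma_T\Gamma_k^{-1})$, for a suitable block length $k$. They also proved minimax lower bounds over scaled orthogonal matrices. \citet{SR19} obtained rates near $1/T$ for unit roots, with an unspecified dependence on $d$. System-specific lower bounds in terms of Gramians are due to \citet{JP19} and \citet{DM21}.

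For strictly stable systems and high accuracy, the problem is solved. \citet{JP20} showed that least squares succeeds once
\begin{equation}\label{eq:JP}
\lambda_{\min}\Big(\sum_{t<T}\Gamma_t\Big)\ \ge\ C\max\{\eps^{-2},\mathcal J(A_0)^2\}\big(d+\log(1/\delta)\big),\qquad \mathcal J(A_0)=\sum_{s\ge0}\|A_0^s\|_\op,
\end{equation}
and that this is sharp for $\eps\lesssim1/\mathcal J(A_0)$; see also \citet{JP23}. Recently, \citet{ZT26} obtained instance-specific rates for general noise covariances, assuming either strict stability or at least of order $d$ trajectories. Neither result covers one trajectory with a unit root, where $\mathcal J(A_0)=\infty$. To our knowledge, the dependence of the sample complexity on the system has remained open in that case. For orthogonal $A_0$ and fixed $\delta$, for example, the bounds of \citet{SMTJR18} are $\sqrt d/\eps$ and $d\log d/\eps$, and neither distinguishes one spectrum from another.

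The obstacle is that the empirical covariance of a non-mixing system need not resemble its expectation. Our starting point is the treatment of this effect by \citet{MPP26}, in their study of low-rank Ornstein--Uhlenbeck drifts. They separate the estimation error into a score normalized by the empirical covariance and an empirical curvature. To bound the curvature of an $m$-dimensional Brownian block, they keep of order $m$ Karhunen--Lo\`eve modes, which gives $T/m$ in place of the expected value $T/2$ (their Lemma 5.9). Thus $m$ coordinates with the same eigenvalue compete for the same low frequencies. A related loss for regression on few random-walk trajectories was found by \citet{TFS24}.

We apply this idea at every point of the unit circle. A frequency band of width $w$ contains of order $Tw$ Fourier modes. If this exceeds the number of eigenvalues near the band, and also $\log(d/\delta)$, then those eigendirections receive curvature of order $T/w$. Balancing the two quantities gives the complexity $T_*$ displayed in the abstract.

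The paper makes three contributions. First, we bound the self-normalized score by $C\sqrt{d+\log(1/\delta)}$ for systems with arbitrary spectrum in the disc and with Jordan blocks. The usual martingale bound \citep{APS11} has an additional log-determinant. Second, we bound the curvature in terms of eigenvalue crowding, which shows that of order $T_*$ observations suffice. Third, we prove that of order $T_*$ observations are necessary for every estimator.

Besides the ideas above, we use the small-ball method of \citet{KM15}. Fourier coordinates were used for high-dimensional random walks by \citet{OW18}. The conditioning in our lower bound is in the spirit of Lemma 5.10 of \citet{MPP26}.

Section~\ref{sec:model} introduces the assumptions and the quantity $T_*$. Section~\ref{sec:main} states the main results. Section~\ref{sec:proofs} proves the upper bounds, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:examples} evaluates $T_*$ in examples.

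\section{Model, Assumptions and the Spectral Complexity}\label{sec:model}

\subsection{Notation}

We write $\|\cdot\|$, $\|\cdot\|_\op$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, $^\top$ for the transpose and $^*$ for the conjugate transpose. Eigenvalues are counted with algebraic multiplicity, and $\arg0:=0$. A centered complex Gaussian vector is \emph{circular} if its law is invariant under multiplication by unit complex numbers. The variance of a complex variable $g$ is $\E|g-\E g|^2$. Throughout,
\[
\eps\in(0,1],\qquad \delta\in(0,1/4],\qquad n:=d+\log(1/\delta).
\]
The letters $c,C$ denote positive constants that depend only on the numbers $r,\kappa$ of Assumption~\ref{ass} and may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$.

\subsection{The least squares estimator}

Let
\[
G_T:=\sum_{t=0}^{T-1}X_tX_t^\top,\qquad S_T:=\sum_{t=0}^{T-1}W_{t+1}X_t^\top .
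\]
The least squares estimator $\widehat A_{\rm LS}$ minimizes $\sum_{t<T}\|X_{t+1}-AX_t\|^2$. When $G_T$ is invertible, $\widehat A_{\rm LS}-A_0=S_TG_T^{-1}$, and hence
\begin{equation}\label{eq:split}
\|\widehat A_{\rm LS}-A_0\|_\op\le\|S_TG_T^{-1/2}\|_\op\;\lambda_{\min}(G_T)^{-1/2}.
\end{equation}

\subsection{Spectral framework}

Let $J$ be the complex Jordan form of a real $d\times d$ matrix, with ones on the subdiagonal. Its blocks are indexed by $b$, and block $b$ has eigenvalue $\lambda_b$ and size $r_b$. Define
\[
\mathcal C(J,\kappa):=\big\{A\in\R^{d\times d}:\ A=PJP^{-1}\text{ with }\|P\|_\op\|P^{-1}\|_\op\le\kappa\big\}.
\]

\begin{assumption}\label{ass}
All blocks of $J$ satisfy $|\lambda_b|\le1$ and $r_b\le r$, and $A_0\in\mathcal C(J,\kappa)$.
\end{assumption}

Every marginally stable matrix satisfies this for some $r$ and $\kappa$. Normal matrices correspond to $r=\kappa=1$.

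\subsection{The spectral complexity}

Put $w_0:=\max_b(1-|\lambda_b|)$. For $0<w\le1$, let $\cN(w)$ be the largest number of eigenvalues whose arguments lie in a closed arc of length $w$. Covering the circle by such arcs gives
\begin{equation}\label{eq:Nlower}
dw/8\le\cN(w)\le d .
\end{equation}
Call $w$ \emph{admissible} if $w>0$ and $w_0\le w\le1$, and define
\begin{equation}\label{eq:Tstar}
T_*=T_*(J,\eps,\delta):=\inf_{w\text{ admissible}}\left\{\frac{nw}{\eps^2}+\frac{\cN(w)+\log(d/\delta)}{w}\right\}.
\end{equation}

\section{Main Results: Matching Non-Asymptotic Bounds}\label{sec:main}

The two factors in \eqref{eq:split} are controlled by the following propositions.

\begin{proposition}\label{prop:score}
Suppose that Assumption~\ref{ass} holds and $T\ge Cn$. With probability at least $1-\delta$, the matrix $G_T$ is invertible and
\[
\|S_TG_T^{-1/2}\|_\op\le C\sqrt n .
\]
\end{proposition}

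\begin{proposition}\label{prop:curv}
Suppose that Assumption~\ref{ass} holds, $w$ is admissible and
\begin{equation}\label{eq:horizon}
Tw\ge C\big(\cN(w)+\log(d/\delta)\big).
\end{equation}
With probability at least $1-\delta$, we have $\lambda_{\min}(G_T)\ge cT/w$.
\end{proposition}

\begin{theorem}\label{thm:upper}
Suppose that Assumption~\ref{ass} holds. If $w$ is admissible and satisfies \eqref{eq:horizon}, then with probability at least $1-\delta$,
\[
\|\widehat A_{\rm LS}-A_0\|_\op\le C\sqrt{nw/T}.
\]
In particular, $T\ge CT_*$ implies $\PP_{A_0}(\|\widehat A_{\rm LS}-A_0\|_\op>\eps)\le\delta$.
\end{theorem}

For the converse, let $A_*$ be the real Jordan form associated with $J$. It is unitarily similar to $J$.

\begin{theorem}\label{thm:lower}
Let $J$ be as in Assumption~\ref{ass}. There are $c,C,\delta_0>0$, depending only on $r$, with the following property. Let $\delta\le\delta_0$ and $T\le cT_*$, and let $\widehat A$ be any estimator, which may depend on $J$.
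\begin{enumerate}
\item[(a)] If $d\ge4r$, there is a real matrix $A$ with the same eigenvalues as $J$ such that $\|A-A_*\|_\op\le C\eps$ and
\[
\PP_A(\|\widehat A-A\|_\op>\eps)>\delta .
\]
\item[(b)] If
\begin{equation}\label{eq:disc}
\text{no closed disc of radius }C\eps^{1/(2r-1)}\text{ contains more than }d/4\text{ eigenvalues of }J,
\end{equation}
then such a matrix $A$ exists in $\mathcal C(J,2)$.
\end{enumerate}
\end{theorem}

Let $T_{\min}$ be the least positive integer such that, for every $T\ge T_{\min}$, some estimator has error at most $\eps$ with probability at least $1-\delta$ throughout $\mathcal C(J,\kappa)$. The two theorems give the following characterization.

\begin{corollary}\label{cor:minimax}
Let $J$ be as in Assumption~\ref{ass}, let $\kappa\ge2$ and $\delta\le\delta_0$, and assume \eqref{eq:disc}. Then $T_{\min}\asymp T_*(J,\eps,\delta)$. Least squares attains this order without knowledge of $J$.
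\end{corollary}

Each ingredient of \eqref{eq:Tstar} reflects one way in which a direction can be weakly excited. The constraint $w\ge w_0$ comes from the most strongly damped eigenvalue. The term $\cN(w)$ comes from combinations of coordinates that cancel within a crowded frequency band. The term $\log(d/\delta)$ comes from the chance that one of the $d$ coordinates has unusually little energy. Only the first of these is visible in the Gramian.

\begin{remark}
Some condition like \eqref{eq:disc} is needed in Corollary~\ref{cor:minimax}, since $\mathcal C(I_d,\kappa)$ is a single point. It holds for all sufficiently small $\eps$ whenever no eigenvalue has multiplicity above $d/4$. The proofs use Gaussian noise in an essential way, and we do not optimize the dependence on $r$ and $\kappa$.
\end{remark}

\section{Auxiliary Results and Proofs}\label{sec:proofs}

\subsection{Fourier representation}

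Scale $P$ so that $\|P\|_\op=1$, and set $Y_t=P^{-1}X_t$ and $\xi_t=P^{-1}W_{t+1}$. Then $Y_{t+1}=JY_t+\xi_t$. For $\theta\in\C^d$ and $u\in\R^d$, define vectors in $\C^T$ by
\[
y(\theta):=(\theta^\top Y_t)_{0\le t<T},\qquad \eta(u):=(u^\top W_{t+1})_{0\le t<T}.
\]
If $v\in\R^d$ and $\theta=P^\top v$, then
\begin{equation}\label{eq:dict}
v^\top G_Tv=\|y(\theta)\|^2,\qquad u^\top S_Tv=\eta(u)^*y(\theta),\qquad\|\theta\|\ge\|v\|/\kappa .
\end{equation}
Coordinates are indexed by pairs $(b,\ell)$ with $1\le\ell\le r_b$. Let $L(\lambda)$ be the $T\times T$ matrix with entries $\lambda^{t-s-1}\mathbf 1_{s<t}$, and let $L_b=L(\lambda_b)$. The coordinate sequences satisfy
\begin{equation}\label{eq:time}
Y^{b,\ell}=\sum_{i=1}^{\ell}L_b^{\ell-i+1}\xi^{b,i}.
\end{equation}

For $k\in\mathbb Z_T$, let $z_k=e^{2\pi\mathrm ik/T}$ and $\hat x_k=T^{-1/2}\sum_{t<T}z_k^{-t}x_t$. We write $|k-k'|$ for cyclic distance. The \emph{anchor} $p_b$ is a frequency for which $z_{p_b}$ is nearest to $e^{\mathrm i\arg\lambda_b}$. Let $\cA$ consist of all anchors, the frequency $0$, and $T/2$ if $T$ is even. Then $|\cA|\le3d$. With $h_{kb}:=(z_k-\lambda_b)^{-1}$, we have $|h_{kb}|\ge1/2$ and
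\begin{equation}\label{eq:h}
|h_{kb}|^{-1}\asymp1-|\lambda_b|+|k-p_b|/T,\qquad k\ne p_b .
\end{equation}

Transforming the recursion gives
\begin{equation}\label{eq:dft}
(z_kI_d-J)\hat Y_k=\hat\xi_k-z_kY_T/\sqrt T .
\end{equation}
Consequently, for $k\notin\cA$,
\begin{equation}\label{eq:rep}
\hat y_k(\theta)=g_k(\theta)-\sum_b\sum_{i\le\ell}\theta_{b\ell}\frac{Y_T^{b,i}}{\sqrt T}\,z_kh_{kb}^{\ell-i+1},
\qquad
g_k(\theta):=\sum_b\sum_{i\le\ell}\theta_{b\ell}h_{kb}^{\ell-i+1}\hat\xi_k^{\,b,i}.
\end{equation}
As a function of $k$, the second term is a linear combination of the $d$ deterministic \emph{boundary sequences} $f_{b\ell}(k):=z_kh_{kb}^\ell$.

We have $\E\hat\xi_k\hat\xi_{k'}^*=\mathbf 1_{k=k'}P^{-1}(P^{-1})^*$, and this matrix lies between $I_d$ and $\kappa^2I_d$ when $k=k'$. The vectors $\hat\xi_k$ with $0<k<T/2$ are independent and circular, and so are those with $T/2<k<T$. We call these two ranges the \emph{halves}. The variance $\tau_k^2(\theta)$ of $g_k(\theta)$ satisfies
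\begin{equation}\label{eq:sandwich}
s_k^2\le\tau_k^2\le C\sigma_k^2,\qquad
s_k^2(\theta):=\sum_b\Big|\sum_\ell\theta_{b\ell}h_{kb}^\ell\Big|^2,\qquad
\sigma_k^2(\theta):=\sum_{b,\ell}|\theta_{b\ell}|^2|h_{kb}|^{2\ell}.
\end{equation}
The lower bound is obtained by keeping only the noise coordinates with $i=1$.

\subsection{Anti-concentration bounds}

\begin{lemma}\label{lem:interp}
For $\gamma\in(0,1)$ there is $c_\gamma>0$, depending only on $\gamma$ and $r$, with the following property. For all $\lambda\in\C$, $\rho>0$ and $a\in\C^r$, fewer than $r+\gamma T\rho$ frequencies satisfy both
\[
0<|z_k-\lambda|\le\rho\qquad\text{and}\qquad\Big|\sum_\ell a_\ell(z_k-\lambda)^{-\ell}\Big|^2<c_\gamma\sum_\ell|a_\ell|^2\rho^{-2\ell}.
\]
\end{lemma}

\begin{proof}
Suppose that there are $m\ge r+\gamma T\rho$ such frequencies. Taking every $\lfloor m/r\rfloor$-th one, we find $r$ of them at pairwise distance at least $m/(2r)$. The corresponding points $\zeta_k=(z_k-\lambda)/\rho$ lie in the unit disc and are $2\gamma/r$-separated. The polynomial $q(\zeta)=\sum_\ell a_\ell\rho^{-\ell}\zeta^{r-\ell}$ has degree less than $r$, and $|q(\zeta_k)|\le|\sum_\ell a_\ell(z_k-\lambda)^{-\ell}|$. Lagrange interpolation bounds its coefficients by $\max_k|q(\zeta_k)|$ times a constant depending on $\gamma$ and $r$. This is a contradiction for small $c_\gamma$.
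\end{proof}

\begin{lemma}\label{lem:smallball}
Let $\phi_1,\dots,\phi_m\in\C^p$ be independent, each the sum of a deterministic vector and a circular Gaussian vector. Let $a>0$ and $x\ge1$. With probability at least $1-e^{-x}$, for all $\beta\in\C^p$,
\[
\sum_k|\beta^\top\phi_k|^2\ge\frac{a^2}{16}\Big(\frac12\#\{k:\operatorname{Var}(\beta^\top\phi_k)\ge a^2\}-C\sqrt{m(p+x)}\Big).
\]
\end{lemma}

\begin{proof}
If $\operatorname{Var}(\beta^\top\phi_k)\ge a^2$, the real part of $\beta^\top\phi_k$ has density at most $1/(a\sqrt\pi)$. Hence $\PP(|\operatorname{Re}\beta^\top\phi_k|\ge a/4)\ge1/2$. The sets $\{\phi:|\operatorname{Re}\beta^\top\phi|\ge a/4\}$ are unions of two half-spaces of $\R^{2p}$, so they form a class of VC dimension at most $Cp$. For such a class, the expected maximal deviation of the counts from their means is at most $C\sqrt{mp}$. This is Theorem 8.3.23 of \citet{V18}, whose symmetrization proof does not require identical distributions. The bounded differences inequality adds $C\sqrt{mx}$.
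\end{proof}

When $r=1$, we have $s_k=\sigma_k$. For larger blocks, $s_k$ may be much smaller at some frequencies. The next lemma shows that this does not affect
\[
\Psi(\theta):=\sum_{k\notin\cA}\min\{1,\sigma_k^2(\theta)\}.
\]

\begin{lemma}\label{lem:compare}
For every $\theta$, we have $\Psi(\theta)\le C\big(d+\sum_{k\notin\cA}\min\{1,s_k^2(\theta)\}\big)$.
\end{lemma}

\begin{proof}
Let $\Omega_0=\cA\cup\{k\notin\cA:s_k\ge1\}$. Let $\Omega_1$ be the union of all cyclic intervals $I$ with $|I\cap\Omega_0|\ge|I|/(100r)$. A minimal subcover covers each point at most twice, so $|\Omega_1|\le200r|\Omega_0|$. Since $\Psi\le|\Omega_1|+\sum_{k\notin\Omega_1}\sigma_k^2$, it suffices to prove, for each block $b$, that
\begin{equation}\label{eq:shell}
\sum_{k\notin\Omega_1}\sum_\ell|\theta_{b\ell}|^2|h_{kb}|^{2\ell}\le C\sum_{k\notin\Omega_0}\Big|\sum_\ell\theta_{b\ell}h_{kb}^\ell\Big|^2 .
\end{equation}
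Group the frequencies $k\notin\Omega_1$ by the integer $j\ge0$ for which
\[
2^j\le T(1-|\lambda_b|)+|k-p_b|<2^{j+1}.
\]
Fix a nonempty class $j$, so that $2^j\le3T/2$. The interval $I_j=\{k:|k-p_b|\le2^{j+1}\}$ contains this class and has at most $5\cdot2^j$ elements. It contains $p_b$ and is not contained in $\Omega_1$. Therefore $1\le|I_j\cap\Omega_0|<2^j/(20r)$, and in particular $2^j>20r$.

The set $F_j=\{k:2^j/16\le|k-p_b|\le2^j/4\}\subset I_j$ has at least $3\cdot2^j/8$ elements. By \eqref{eq:h}, it satisfies $|z_k-\lambda_b|\le\rho:=C2^j/T$. Apply Lemma~\ref{lem:interp} with $\gamma$ so small that $\gamma T\rho\le2^j/20$. At least $2^j/5$ elements of $F_j\setminus\Omega_0$ then contribute at least $c\sum_\ell|\theta_{b\ell}|^2\rho^{-2\ell}$ each to the right side of \eqref{eq:shell}. Class $j$ contributes at most $C2^j\sum_\ell|\theta_{b\ell}|^2\rho^{-2\ell}$ to the left side. Each frequency lies in at most three sets $F_j$, so \eqref{eq:shell} follows.
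\end{proof}

\subsection{Self-normalized control of the score}

For each direction $\theta$ we remove of order $n$ frequencies, chosen where $y(\theta)$ is large. On these frequencies the score is bounded by the Cauchy--Schwarz inequality. On the others it is a quadratic form that concentrates. The removal destroys the martingale structure, so we first bound the resulting mean.

Let $d\le N\le T/8$, and let $\Omega\supset\cA$ satisfy $|\Omega|\le3N$. Let $Q=Q_\Omega$ be the orthogonal projection onto the sequences whose Fourier transform vanishes on $\Omega$ and is orthogonal, over $k\notin\Omega$, to all boundary sequences. Then $\operatorname{rank}(I-Q)\le4N$. By \eqref{eq:dft}, applied to one block driven through its first coordinate, in Fourier coordinates
\begin{equation}\label{eq:QL}
QL_b^\ell=Q\diag\big(h_{kb}^\ell\mathbf 1_{k\notin\Omega}\big),\qquad\ell\le r_b .
\end{equation}

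\begin{lemma}\label{lem:trace}
Let $H_{b\ell}^2:=\sum_{k\notin\Omega}|h_{kb}|^{2\ell}$. For $\ell\le r_b$, we have $|\tr(QL_b^\ell)|\le C\sqrt N\,H_{b\ell}$.
\end{lemma}

\begin{proof}
Drop the index $b$ and put $\rho=1-|\lambda|+N/T\le2$. At least $\min\{5T\rho,T\}-3N\ge T\rho/4$ frequencies outside $\Omega$ lie within distance $3T\rho$ of the anchor. Hence \eqref{eq:h} gives
\begin{equation}\label{eq:H1}
\rho^{2\ell}H_\ell^2\ge cT\rho .
\end{equation}
For $1\le i\le\ell$, we have $(\rho|h_k|)^{2i}\le(\rho|h_k|)^{2\ell}+\min\{1,\rho^2|h_k|^2\}$. By \eqref{eq:h}, the last term sums to at most $CT\rho$. Together with \eqref{eq:H1}, this gives
\begin{equation}\label{eq:H2}
\rho^iH_i\le C\rho^\ell H_\ell .
\end{equation}

Let $\lambda'=(1-N/T)\lambda$ and $L'=L(\lambda')$. Since $1-|\lambda'|\ge\rho/2$, we have $\|L'\|_\op\le2/\rho$ and $\|L'\|_F^2\le2T/\rho$. The matrix $L'$ is strictly triangular, so its powers have trace zero. Using $N\le T\rho$ and \eqref{eq:H1},
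\[
|\tr(QL'^{\,\ell})|=|\tr((I-Q)L'^{\,\ell})|\le4N(2/\rho)^\ell\le C\sqrt N\,H_\ell .
\]
The matrices $L$ and $L'$ commute and satisfy $L-L'=(\lambda-\lambda')LL'$. Therefore
\[
L^\ell-L'^{\,\ell}=(\lambda-\lambda')\sum_{i=1}^\ell L^iL'^{\,\ell+1-i}.
\]
By \eqref{eq:QL}, $\|QL^i\|_F\le H_i$. The $i$-th term thus contributes at most
\[
\frac NT\,H_i\,(2/\rho)^{\ell-i}\sqrt{2T/\rho}\le C\sqrt N\,H_\ell
\]
to $|\tr(QL^\ell)|$, by \eqref{eq:H2} and $N\le T\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:score}]
Let $N=\lceil Kn\rceil$, where $K\ge3$ is a large constant, and assume $T\ge8N$. Until the last line of the proof, $c$ and $C$ do not depend on $K$.

\emph{Step 1: choice of frequencies.} Let $\mathcal F$ be the family of sets $\Omega\supset\cA$ such that $|\Omega\setminus\cA|\le2N$ and every maximal cyclic interval in $\Omega$ meets $\cA$. Such a set is obtained by extending each point of $\cA$ to the left and to the right, by a total of at most $2N$ steps. Hence $|\mathcal F|\le\binom{2N+6d}{6d}$, and
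\begin{equation}\label{eq:x}
x:=\log|\mathcal F|+20n\le CN\,\frac{\log K}{K}.
\end{equation}
For $\Omega\in\mathcal F$, define a norm on $\C^d$ by
\[
\|\theta\|_\Omega^2:=\max\Big\{\max_{k\notin\Omega}\sigma_k^2(\theta),\ \frac1N\sum_{k\notin\Omega}\sigma_k^2(\theta)\Big\}.
\]

We claim that if $\Psi(\theta)=N$, then $\|\theta\|_\Omega\le1$ for some $\Omega\in\mathcal F$. Let $\Omega$ be the union of those maximal intervals of $\cA\cup\{k\notin\cA:\sigma_k^2\ge1/2\}$ that meet $\cA$. Then $|\Omega\setminus\cA|\le2\Psi(\theta)$, so $\Omega\in\mathcal F$.

Suppose that $k\notin\cA$ and $\sigma_k^2\ge1$. Divide the blocks into two classes, according to the direction of the shorter arc from $z_k$ to $e^{\mathrm i\arg\lambda_b}$. One class contributes at least $1/2$ to $\sigma_k^2$. Move from $k$ in that direction. Until we reach $\cA$, the quantity $|h_{kb}|$ does not decrease for any block in that class. Thus $k\in\Omega$. It follows that $\sigma_k<1$ outside $\Omega$, and so $\sum_{k\notin\Omega}\sigma_k^2\le\Psi(\theta)=N$. This proves the claim.

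\emph{Step 2: the good event.} Fix $\Omega\in\mathcal F$, and let $\mathbf W\in\R^{Td}$ stack the noise. Write $Qy(\theta)=M_\theta\mathbf W$. By \eqref{eq:rep}, in Fourier coordinates,
\[
M_\theta M_\theta^*=Q\diag(\tau_k^2\mathbf 1_{k\notin\Omega})Q .
\]
For $\|\theta\|_\Omega\le1$, \eqref{eq:sandwich} therefore gives
\begin{equation}\label{eq:M}
\|M_\theta\|_\op\le C,\qquad \sum_{k\notin\Omega}s_k^2-Cd\le\|M_\theta\|_F^2\le CN .
\end{equation}

We use the Hanson--Wright inequality \citep{RV13}: for a complex matrix $B$, with probability at least $1-4e^{-x}$,
\[
|\mathbf W^\top B\mathbf W-\tr B|\le C\big(\|B\|_F\sqrt x+\|B\|_\op\,x\big).
\]
Apply it to the three forms
\[
(Qy(\theta'))^*Qy(\theta),\qquad \eta(u)^*Qy(\theta),\qquad \eta(u')^*(I-Q)\eta(u),
\]
with $\theta,\theta'$ in the unit ball of $\|\cdot\|_\Omega$ and $u,u'$ in the Euclidean unit ball. In each case $\|B\|_\op\le C$ and $\|B\|_F\le C\sqrt N$. Each centered form is real-bilinear, so its supremum is at most twice its maximum over two $1/4$-nets, each with at most $9^{2d}$ points.

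We also apply Lemma~\ref{lem:smallball} to the part of $\Omega\setminus\cA$ in each half, with
\[
\phi_k=\big((z_kI_d-J)^{-1}\hat\xi_k,\ (f_{b\ell}(k))_{b,\ell}\big)\in\C^{2d}
\]
and $a^2=c_1$, a constant specified in Step 3. Take $K$ so large that $x\le N$. By a union bound, with probability at least $1-\delta$ the following holds for all $\Omega\in\mathcal F$: the conclusion of Lemma~\ref{lem:smallball} is valid, and all three forms are uniformly within $C\sqrt{Nx}$ of their means. We work on this event.

\emph{Step 3: the denominator.} Let $\Psi(\theta)=N$, and take $\Omega$ from Step 1. For large $K$, Lemma~\ref{lem:compare} gives $\sum_{k\notin\cA}\min\{1,s_k^2\}\ge8c_1N$, with $c_1>0$ independent of $K$.

If $\sum_{k\notin\Omega}s_k^2\ge4c_1N$, then \eqref{eq:M} yields
\[
\|y(\theta)\|^2\ge\|Qy(\theta)\|^2\ge4c_1N-Cd-C\sqrt{Nx}.
\]
Otherwise, since $|\Omega\setminus\cA|\le2N$, at least $2c_1N$ frequencies in $\Omega\setminus\cA$ have $s_k^2\ge c_1$. At least $c_1N$ of them lie in one half. By \eqref{eq:rep}, $\hat y_k(\theta)=\beta^\top\phi_k$ for a vector $\beta$ that does not depend on $k$ and whose first part is $\theta$. Lemma~\ref{lem:smallball} is uniform in $\beta$, so
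\[
\|y(\theta)\|^2\ge\frac{c_1}{16}\Big(\frac{c_1N}2-C\sqrt{Nx}\Big).
\]
In both cases, \eqref{eq:x} shows that $\|y(\theta)\|^2\ge cN$ once $K$ is large enough.

\emph{Step 4: the numerator.} Let $\|u\|=1$. By \eqref{eq:time},
\[
\E\,\eta(u)^*Qy(\theta)=\sum_b\sum_{i\le\ell}\theta_{b\ell}(P^{-1}u)_{bi}\tr(QL_b^{\ell-i+1})
\]
for deterministic $\theta$. Lemma~\ref{lem:trace}, the bound $H_{b,\ell-i+1}\le2^rH_{b\ell}$ and the Cauchy--Schwarz inequality bound its modulus by
\[
C\sqrt N\Big(\sum_{k\notin\Omega}\sigma_k^2\Big)^{1/2}\le CN .
\]
Also $\E\|(I-Q)\eta(u)\|^2\le4N$. On the good event, Step 3 therefore gives
\[
|\eta(u)^*y(\theta)|\le\|(I-Q)\eta(u)\|\,\|y(\theta)\|+CN\le C\sqrt N\,\|y(\theta)\| .
\]
Along every ray, $\Psi$ increases continuously from $0$ to $T-|\cA|>N$. So every $\theta\ne0$ has a positive multiple with $\Psi=N$. By \eqref{eq:dict}, $G_T$ is invertible and $\|S_TG_T^{-1/2}\|_\op\le C\sqrt N$. Since $N\le2Kn$, the proof is complete.
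\end{proof}

\subsection{Proof of the curvature result}

We use the following consequence of Theorem 3.1 of \citet{BvH16} and Gaussian concentration. Let $Z$ have at most $d$ columns and independent circular Gaussian entries. Suppose that the variances are at most $v_*^2$ and that their row and column sums are at most $v^2$. Then, with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:bvh}
\|Z\|_\op\le C\big(v+v_*\sqrt{\log d+x}\big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:curv}]
Put $m=Tw$ and
\[
\|\theta\|_w^2:=\sum_{b,\ell}|\theta_{b\ell}|^2w^{-2\ell}\ge\|\theta\|^2/w^2 .
\]
By \eqref{eq:dict}, it suffices to prove that $\|y(\theta)\|^2\ge cm\|\theta\|_w^2$ for all $\theta$. Let $R$ be a large integer. The constants $c,C$ below do not depend on $R$. The constant in \eqref{eq:horizon} is chosen after $R$.

\emph{Step 1: test vectors.} Divide the upper half-circle into equal arcs of length between $w/2$ and $w$. Assign each block with $\arg\lambda_b\in[0,\pi]$ to one arc containing its argument, and keep only the at most $d$ arcs that receive a block. Let $\theta^I$ be the part of $\theta$ assigned to the arc $I$, and let $\theta^+=\sum_I\theta^I$.

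The interior of an arc contains at least $m/13-1$ frequencies, of which at most $2\cN(w)$ are anchors. By \eqref{eq:horizon}, it contains $M=\lceil m/(20(r+1))\rceil$ disjoint groups of $r+1$ consecutive frequencies outside $\cA$. For a group $e=\{k,\dots,k+r\}$, put
\[
\nabla_ex:=\binom{2r}{r}^{-1/2}\sum_{j=0}^r(-1)^j\binom rj x_{k+j}.
\]
These functionals are orthonormal, so $\|y(\theta)\|^2\ge\sum_e|\nabla_e\hat y(\theta)|^2$.

For a group $e$ in $I$, let $D_{eb}$ be the angular distance from $\arg\lambda_b$ to $I$. Call $b$ \emph{near} if $D_{eb}\le Rw$ and \emph{far} otherwise. Split $\theta=\theta^{\rm near}+\theta^{\rm far}$ accordingly; this splitting depends on $I$. On $I$ we have $|h_{kb}|\le C/D_{eb}$. Summing over far pairs only,
\begin{equation}\label{eq:tails}
\sum_e(w/D_{eb})^2\le Cm/R,\qquad\sum_b(w/D_{eb})^2\le C\cN(w)/R\le Cm/R .
\end{equation}

\emph{Step 2: near blocks.} Fix $I$. The near blocks have total dimension $p\le(2R+1)\cN(w)$. By \eqref{eq:rep}, $\nabla_e\hat y(\theta^{\rm near})=\beta^\top\phi_e$, where $\beta$ consists of $\theta^{\rm near}$ and the boundary coefficients. The vectors $\phi_e\in\C^{2p}$ are independent and of the form required in Lemma~\ref{lem:smallball}. For fixed $\beta$, the variance of $\beta^\top\phi_e$ is at least $c\,s_k^2(\theta^I)$, where $k$ is the first frequency of $e$.

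A block $b$ assigned to $I$ satisfies $|z_k-\lambda_b|\le w_0+w\le2w$ on $I$. Apply Lemma~\ref{lem:interp} with $\rho=2w$ and with $\gamma$ so small that $r+2\gamma m\le M/4$. For at least three quarters of the groups,
\[
\Big|\sum_\ell\theta_{b\ell}h_{kb}^\ell\Big|^2\ge c\sum_\ell|\theta_{b\ell}|^2w^{-2\ell}.
\]
Average over $b$ with weights proportional to the right side. By Markov's inequality, at least $M/2$ groups satisfy $s_k^2(\theta^I)\ge c\|\theta^I\|_w^2$.

Normalize $\|\theta^I\|_w=1$ and apply Lemma~\ref{lem:smallball} with $x=\log(8d/\delta)$. By \eqref{eq:horizon}, its error term is at most $M/8$. Taking a union bound over arcs and summing, we find that with probability at least $1-\delta/8$,
\begin{equation}\label{eq:near}
\sum_e|\nabla_e\hat y(\theta^{\rm near})|^2\ge cm\|\theta^+\|_w^2\qquad\text{for all }\theta .
\end{equation}

\emph{Step 3: far blocks, noise term.} Fix $i\le\ell\le r$. The corresponding part of $\nabla_eg(\theta^{\rm far})$ is $\sum_bZ_{eb}\,\theta_{b\ell}w^{-\ell}$, where
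\[
Z_{eb}=w^\ell\,\nabla_e\big(h_{\cdot b}^{\ell-i+1}\hat\xi_\cdot^{\,b,i}\big)
\]
for far pairs with $r_b\ge\ell$, and $Z_{eb}=0$ otherwise. Add independent circular Gaussian vectors to the $\hat\xi_k$ so that their covariance becomes $\kappa^2I_d$. By Anderson's inequality \citep{A55}, this can only increase the tail probabilities of $\|Z\|_\op$. The entries are then independent, with variances at most $C(w/D_{eb})^2$. By \eqref{eq:bvh} and \eqref{eq:tails}, with probability at least $1-\delta/8$, for all $i,\ell$,
\[
\|Z\|_\op\le C\Big(\sqrt{m/R}+R^{-1}\sqrt{\log(d/\delta)}\Big)\le C\sqrt{m/R}.
\]

\emph{Step 4: far blocks, boundary term.} We have $\E|Y_T^{b,i}|^2\le CT^{2i-1}$. With probability at least $1-\delta/8$, all coordinates therefore satisfy $|Y_T^{b,i}|/\sqrt T\le CT^{i-1}\sqrt m$. Bounding an $r$-th difference by the $r$-th derivative in the angle gives
\[
\big|\nabla_e\big(z_\cdot h_{\cdot b}^{q}\big)\big|\le CT^{-r}D_{eb}^{-q-r},\qquad 1\le q\le r .
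\]
For fixed $i\le\ell$, the boundary term is thus a matrix acting on $(\theta_{b\ell}w^{-\ell})_b$, with entries of modulus at most
\[
C\sqrt m\;m^{i-1-r}(w/D_{eb})^{\ell-i+1+r}\le Cm^{-1/2}(w/D_{eb})^2 .
\]
By Schur's test and \eqref{eq:tails}, its operator norm is at most $C\sqrt m/R$.

\emph{Step 5: conclusion.} Combining \eqref{eq:near} with Steps 3 and 4,
\[
\|y(\theta)\|\ge c\sqrt m\,\|\theta^+\|_w-C\sqrt{m/R}\,\|\theta\|_w .
\]
The same argument on the lower half-circle gives this bound with $\theta-\theta^+$ in place of $\theta^+$. One of these two vectors has $\|\cdot\|_w$-norm at least $\|\theta\|_w/\sqrt2$. Taking $R$ large completes the proof.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eq:Nlower}, condition \eqref{eq:horizon} with a large enough constant implies the horizon condition of Proposition~\ref{prop:score}. Apply both propositions with $\delta/2$ and use \eqref{eq:split}. For the last assertion, choose $w$ for which the expression in \eqref{eq:Tstar} is at most $2T_*$.
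\end{proof}

\section{The Minimax Lower Bound}\label{sec:lower}

In this section, constants depend only on $r$. Write $A_*=PJP^*$ with $P$ unitary. The space $\R^d$ is an orthogonal sum of \emph{cells}, each corresponding to a real block or to a conjugate pair of blocks. Cells have dimension at most $2r$ and are invariant under $A_*$ and $A_*^\top$. Under $\PP_{A_*}$, the projections of $X$ onto different cells are independent.

For a sum of cells $E$, let $X^E$ be the projection of $X$ onto $E$, and let $G_E=\sum_{t<T}X_t^E(X_t^E)^\top$, viewed as an operator on $E$. For every complex unit vector $(a_b)$ indexed by blocks in $E$,
\begin{equation}\label{eq:test}
\lambda_{\min}(G_E)\le\Big\|\sum_ba_bY^{b,1}\Big\|^2,\qquad Y^{b,1}=L_b\xi^{b,1}.
\end{equation}

\subsection{Weakly excited directions}

\begin{lemma}\label{lem:weak}
There are $c,C_1,K_0>0$ with the following property. Let $\R^d=E_-\oplus E_+$ be a splitting into sums of cells. Let $K\ge K_0$ and $0<w\le1$, and suppose that one of the following holds:
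\begin{enumerate}
\item[(i)] $w<\max\{w_0,1/T\}$;
\item[(ii)] $Tw\ge1$ and $\cN(w)\ge KTw$;
\item[(iii)] $Tw\ge1$ and $\log(d/\delta)\ge KTw$.
\end{enumerate}
Then, for at least one $E\in\{E_-,E_+\}$,
\[
\PP_{A_*}\big(\lambda_{\min}(G_E)\le C_1T/w\big)\ge c\,\delta^{1/4}.
\]
\end{lemma}

\begin{proof}
(i) Choose $b$ with $1-|\lambda_b|=w_0$. Then $\E\|Y^{b,1}\|^2=\|L_b\|_F^2\le T\min\{T,1/w_0\}\le T/w$. Apply Markov's inequality and \eqref{eq:test}.

(ii) One of the two spaces contains $q\ge KTw/(2r)\ge4Tw$ blocks whose arguments lie in a common arc of length $w$. Consider the $T\times q$ matrix with entries $\hat Y_k^{b,1}$. At most $2Tw\le q/2$ frequencies lie within angular distance $w$ of the arc. The corresponding rows vanish on a subspace of dimension at least $q/2$.

Let $B$ consist of the remaining rows. By \eqref{eq:dft}, their entries satisfy $\E|\hat Y_k^{b,1}|^2\le4|h_{kb}|^2$, so $\E\|B\|_F^2\le CqT/w$. The subspace contains a unit vector $a$ with $\|Ba\|^2\le2\|B\|_F^2/q$. Markov's inequality and \eqref{eq:test} apply again.

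(iii) In Fourier coordinates, $L_b$ differs from $\diag(h_{kb}\mathbf 1_{k\ne p_b})$ by a matrix of rank at most two. Also $\|L_b\|_\op\le T$. By \eqref{eq:h}, the $j$-th singular value of $L_b$ is therefore at most $CT/j$.

Write $Y^{b,1}=B\mathbf W$, so that $BB^*=L_bL_b^*$. For positive semidefinite $U,V$, we have $\det(I+U+V)\le\det(I+U)\det(I+V)$. Hence
\begin{align*}
\E e^{-w^2\|Y^{b,1}\|^2}&=\det\big(I+w^2B^*B+w^2\overline{B^*B}\big)^{-1/2}\\
&\ge\prod_{j\ge1}\big(1+CT^2w^2/j^2\big)^{-1}\ge e^{-C_2Tw},
\end{align*}
where we may take $C_2\ge1$. If $K\ge4C_2$, it follows that
\[
\PP\big(\|Y^{b,1}\|^2\le2C_2T/w\big)\ge e^{-C_2Tw}-e^{-2C_2Tw}\ge\tfrac12(\delta/d)^{1/4}.
\]
One of the two spaces contains at least $d/(4r)$ cells. Choose one block in each of them. By independence, one of these events occurs with probability at least
\[
1-\exp\big(-d(\delta/d)^{1/4}/(8r)\big)\ge c\,\delta^{1/4}.\qedhere
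\]
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Step 1: the splitting.} We construct a splitting $E_-\oplus E_+$ and, for each $E\in\{E_-,E_+\}$, a sum of cells $E'\perp E$ with $\dim E'\ge d/8$.

For (a), add cells to $E_-$ until its dimension reaches $d/4$. Since $2r\le d/2$, both spaces then have dimension at least $d/4$. Take $E'=E^\perp$.

For (b), let $\varrho$ be the radius in \eqref{eq:disc}. For each of the functions $f(\lambda)=\operatorname{Re}\lambda$ and $f(\lambda)=|\operatorname{Im}\lambda|$, consider the interval between the $\lceil d/8\rceil$-th smallest and the $\lceil d/8\rceil$-th largest value of $f$ on the spectrum. More than $d/2$ eigenvalues have both values in the respective intervals. If both intervals had length at most $\varrho$, these eigenvalues would lie in two discs of radius $\varrho$, contradicting \eqref{eq:disc}.

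Hence, for one of the two functions and some $a$, each of the sets $\{f\le a\}$ and $\{f\ge a+\varrho\}$ contains at least $d/8$ eigenvalues. Let $E_-$ be the sum of the cells with $f\le a+\varrho/2$, and let $E_+=E_-^\perp$. For $E=E_-$, let $E'$ correspond to $\{f\ge a+\varrho\}$. For $E=E_+$, let it correspond to $\{f\le a\}$. The spectra on $E$ and $E'$ are then at distance at least $\varrho/2$.

\emph{Step 2: the bandwidth.} Let $K\ge K_0$ be a large constant, suppose that $T\le T_*/(3K)$, and put
\[
w:=KT\eps^2/n .
\]
Taking the value $1$ in the infimum \eqref{eq:Tstar} gives $T_*\le3n/\eps^2$, so $w\le1$. If case (i) of Lemma~\ref{lem:weak} fails, then $w$ is admissible, $Tw\ge1$, and
\[
3KT\le T_*\le KT+\frac{\cN(w)+\log(d/\delta)}{w}.
\]
Thus case (ii) or (iii) holds. Let $E$ be the space given by the lemma.

\emph{Step 3: the Bayes risk.} Let $\Delta:E\to E'$ have independent $N(0,\nu^2)$ entries in orthonormal bases, where $\nu^2=K\eps^2/n$. Extend it by zero on $E^\perp$, and put $A=A_*+\Delta$. This matrix is block triangular, so it has the same eigenvalues as $A_*$. The law of $X^E$ does not depend on $\Delta$.

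Write $A_E$ and $A_{E'}$ for the restrictions of $A_*$. The likelihood depends on $\Delta$ only through the regression
\[
X_{t+1}^{E'}-A_{E'}X_t^{E'}=\Delta X_t^E+W_{t+1}^{E'} .
\]
Given the data, the rows of $\Delta$ are therefore independent Gaussian vectors with covariance $(\nu^{-2}I+G_E)^{-1}$.

Let $v\in E$ be a unit eigenvector for $\lambda_{\min}(G_E)$, and let $d'=\dim E'$. Given the data, $\Delta v$ is Gaussian with covariance $(\nu^{-2}+\lambda_{\min}(G_E))^{-1}I_{d'}$. On the event of Lemma~\ref{lem:weak}, Anderson's inequality gives
\[
\PP\big(\|\widehat A-A\|_\op>\eps\mid X\big)\ge\PP\big(\chi^2_{d'}>\alpha n\big),\qquad\alpha:=(1+C_1)/K .
\]
Choose $K$ so that $\alpha\le1/48$. If $d\ge\log(1/\delta)$, then $\alpha n\le d'/3$, and the right side is at least $4/27$ by the Paley--Zygmund inequality. Otherwise it is at least $\PP(\chi_1^2>2\alpha\log(1/\delta))\ge c\,\delta^{1/4}$. The Bayes probability of error is thus at least $c\,\delta^{1/2}$.

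The standard bound on the norm of a Gaussian matrix \citep{DS01} shows that, with prior probability at least $1-\delta$,
\[
\|\Delta\|_\op\le\nu\big(2\sqrt d+\sqrt{2\log(1/\delta)}\big)\le3\sqrt K\,\eps .
\]
Some $\Delta$ satisfying this bound therefore has error probability at least $c\,\delta^{1/2}-\delta$. This exceeds $\delta$ when $\delta\le\delta_0$, which proves (a).

\emph{Step 4: the Jordan form.} For (b), let $B:E\to E'$ solve $BA_E-A_{E'}B=\Delta$. The solution is unique and real. The map on the left is $\mathcal D+\mathcal U$, where $\mathcal D$ comes from the normal parts of $A_E,A_{E'}$ and $\mathcal U$ from their nilpotent parts. These maps commute, $\|\mathcal U\|\le2$ and $\mathcal U^{2r-1}=0$.

For normal matrices whose spectra are at distance at least $\varrho/2$, the theorem of \citet{BDM83} gives $\|\mathcal D^{-1}\|\le C/\varrho$, with respect to the operator norm. Condition \eqref{eq:disc} forces $\varrho<1$. A finite Neumann series then yields
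\[
\|B\|_\op\le C\varrho^{-(2r-1)}\|\Delta\|_\op\le2/5,
\]
provided that the constant in \eqref{eq:disc} is large enough. Extend $B$ by zero. Then $B^2=0$ and $BA_*B=0$, so
\[
A=(I+B)A_*(I+B)^{-1}.
\]
The condition number of $(I+B)P$ is at most $(7/5)^2<2$. Hence $A\in\mathcal C(J,2)$.
\end{proof}

\section{Explicit Sample Complexities}\label{sec:examples}

\subsection{A damped eigenvalue}

If $w_0\ge\eps$, taking $w=w_0$ in \eqref{eq:Tstar} gives
\[
T_*\asymp nw_0/\eps^2 .
\]
For diagonalizable systems, $\lambda_{\min}(\E G_T)\asymp T\min\{T,1/w_0\}$ when $T\ge2$. So this is the horizon predicted by the Gramian. Condition \eqref{eq:JP} yields it only when \emph{every} eigenvalue is at distance of order $\eps$ or more from the unit circle. Theorem~\ref{thm:upper} shows that \emph{one} such eigenvalue is enough, and the others may be unit roots.

\subsection{Eigenvalues on the unit circle}

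Let $r=1$ and $w_0=0$, and fix $\delta$. Every orthogonal matrix has $\Gamma_t=tI_d$, so the Gramian predicts the horizon $\sqrt d/\eps$ for all such spectra. The table gives the true order, obtained by minimizing \eqref{eq:Tstar}. Here $d\ge8$ is even, $q\le d/8$ divides $d$, and $\alpha\in(0,1)$ is fixed. In the last row the constants may depend on $\alpha$.

\begin{center}
\begin{tabular}{lll}
\toprule
Spectrum & Order of $\cN(w)$ & Order of $T_*$\\
\midrule
$d$-th roots of unity & $1+dw$ & $d+\sqrt{d\log d}/\eps$\\[2pt]
$(d/q)$-th roots of unity, each $q$ times & $q+dw$ & $d+\sqrt{d(q+\log d)}/\eps$\\[2pt]
$\exp(\pm\mathrm i(j/d)^{1/\alpha})$, $1\le j\le d/2$ & $1+dw^\alpha$ & $d\,\eps^{-\frac{2-2\alpha}{2-\alpha}}+\sqrt{d\log d}/\eps$\\
\bottomrule
\end{tabular}
\end{center}

In each row, \eqref{eq:disc} holds for all $\eps$ below a constant independent of $d$, so Corollary~\ref{cor:minimax} applies. In the first row and for small $\eps$, the horizon improves on the bound $d\log d/\eps$ of \citet{SMTJR18} by a factor $\sqrt{d\log d}$, and the remaining factor $\sqrt{\log d}$ is necessary. In the second row with $q=d/8$, the Gramian prediction is too small by a factor $\sqrt d$. The third row shows that, as $d\to\infty$, every exponent of $1/\eps$ between zero and one occurs.

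\end{document}
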